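\documentclass[a4paper,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Finite-difference fracture energies in all scaling regimes]{The limit of finite-difference models for brittle fracture in all scaling regimes}
\author{Claude}
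\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\Gamma$-limit of finite-difference Ambrosio-Tortorelli energies in linearized elasticity for every limit $\ell\in[0,+\infty]$ of the ratio between the mesh size $\delta$ and the phase-field length $\e$, in every dimension and for every elasticity tensor. Crismale, Scilla and Solombrino treated $\ell=0$ in dimensions two and three and left the critical regime $0<\ell<+\infty$ open. In that regime we compute the surface energy density in closed form. It is never of Griffith type, since it depends discontinuously on the direction of the jump. In all regimes the minima of the Dirichlet problem converge, and so do the minimizers up to piecewise rigid motions, with no fidelity term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study finite-difference approximations of the Griffith energy
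\begin{equation}\label{griffith}
\int_\Omega W(\E u)\dd x+\hd(J_u)
\end{equation}
of a brittle, linearly elastic body $\Omega\subset\R^d$. The displacement $u$ ranges in the space $GSBD^2(\Omega)$ of \cite{DM}, $\E u$ is its symmetrized gradient, the jump set $J_u$ models the crack, and $W$ is a positive definite quadratic form. In computations the crack is commonly replaced by a phase field $v$, which falls from $1$ to $0$ across a layer of width $\e$ as in \cite{AT}, and the resulting functional is discretized with mesh size $\delta$; see \cite{BFM}. On the cubic lattice one obtains energies of the form
\begin{equation}\label{model}
\sum_{\alpha}\delta^d v(\alpha)^2Q\big(\D_\delta u(\alpha)\big)+\frac12\sum_\alpha\delta^d\Bigg(\frac{(1-v(\alpha))^2}{\e}+\e\sum_{k=1}^d\Big(\frac{v(\alpha+\delta e_k)-v(\alpha)}{\delta}\Big)^2\Bigg).
\end{equation}
Here $\D_\delta u(\alpha)$ lists the relative elongations of the bonds $[\alpha,\alpha+\delta\xi]$, with $\xi$ in a finite stencil $S\subset\Z^d$, and $Q$ is a positive definite quadratic form. What \eqref{model} approximates depends on $\ell:=\lim\delta/\e$.

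For scalar $u$, Bellettini and Coscia \cite{BC} recovered the Mumford-Shah functional from finite elements when $\ell=0$. Following the analysis of the Modica-Mortola functional in \cite{BY}, Bach, Braides and Zeppieri \cite{BBZ} studied finite differences for all $\ell$. For $0<\ell<+\infty$ they found, in the plane, an anisotropic surface density given by an asymptotic cell problem, and in higher dimension an integral representation along subsequences. Bach, Cicalese and Ruf \cite{BCR} then treated this regime on stationary random lattices in any dimension, by means of a weighted coarea formula. In both papers the identified density depends only on the normal to the crack.

In linearized elasticity, Alicandro, Focardi and Gelli \cite{AFG} analyzed lattice energies with truncated potentials and no phase field, and Babadjian and Bonhomme \cite{BB} obtained \eqref{griffith} in the plane from adaptive finite elements. The work closest to ours is that of Crismale, Scilla and Solombrino \cite{CSS}, who introduced a model of the form \eqref{model}. They proved $\Gamma$-convergence to \eqref{griffith} when $\ell=0$, $d\in\{2,3\}$, and $W$ is isotropic with a restriction on the Lam\'e coefficients. They left open the identification of the limit for $0<\ell<+\infty$, observing that the usual separation of bulk and surface effects rests on the coarea formula, which is unavailable in $GSBD$. An integral representation theorem in $GSBD^p$ is given in \cite{CFS}, and the separation is proved in \cite{FPS} for general sequences of continuum functionals in the plane. These abstract results do not determine the limit of \eqref{model}.

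\medskip
\noindent\emph{Our results:} We identify the $\Gamma$-limit of \eqref{model} for every $\ell\in[0,+\infty]$, every $d\ge2$, every $Q$, and every symmetric stencil containing nearest and next-to-nearest neighbors (Theorem~\ref{thm:main}). It has the form
\[
\int_\Omega W(\E u)\dd x+\int_{J_u}\varphi_\ell([u],\nu_u)\dd\hd ,
\]
and every positive definite $W$ is obtained for some $Q$. We have $\varphi_0\equiv1$, $\varphi_\infty\equiv+\infty$ and, for $0<\ell<+\infty$,
\begin{equation}\label{formula}
\varphi_\ell(\zeta,\nu)=\ell\max_{\xi\in S,\ \xi\cdot\zeta\ne0}|\xi\cdot\nu|+\frac{\ell}{2\pi}\int_0^\infty\log\Big(1+\frac4{\ell^2}\sum_{k=1}^d\sin^2(\nu_kt)\Big)\frac{\mathrm dt}{t^2}.
\end{equation}
The first term is the cost of the layer where $v=0$, and the second is the cost of the two transitions from $0$ to $1$. A bond orthogonal to the jump need not be broken. As a consequence, for every stencil, $\varphi_\ell$ depends on the direction of $\zeta$, in contrast with the scalar case. A dependence of this kind, with a sum over the bonds in place of a maximum, occurs in the model of \cite{AFG}. In particular, the assumption $\ell=0$ of \cite{CSS} is necessary for a limit of the form \eqref{griffith}.

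The lower bound does not pass through a cell problem. Its main tool is a rearrangement inequality (Lemma~\ref{lem:rearr}), which bounds the phase-field energy in terms of the number of zeros of $v$ and the number of its excursions from $1$ to $0$ along each coordinate direction. We never need to know that the zeros of $v$ disconnect the lattice. The two numbers are estimated by slicing along lattice directions. Slicing along $e_k$ gives nothing when the jump is orthogonal to $e_k$. We then slice along $Ke_k+e_j$ with $K$ large, and use that an undamaged row of nodes behaves as a rigid rod (Lemma~\ref{lem:rigid}). The optimal profile solves a one-dimensional problem, whose value we compute by a classical identity for random walks \cite{Kac,Spitzer}.

Compactness is obtained as in \cite{CSS}, by cutting an interpolation of $u$ near the damaged zone, and then from the theorem of Chambolle and Crismale \cite{CC} on convergence up to piecewise rigid motions. The existence result of \cite{CC} requires the surface density to become independent of $\zeta$ as $|\zeta|\to+\infty$, which fails for \eqref{formula}. We circumvent this by a suitable normalization of the rigid motions. For the upper bound, the discontinuity of $\varphi_\ell$ in $\zeta$ forces us to preserve the direction of the jump exactly. We prove a density result with this property (Proposition~\ref{prop:density}), based on the Korn inequality of \cite{CCS}. The non-interpenetration constraint, which is the subject of a second theorem in \cite{CSS}, is not considered here.

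\medskip
\noindent\emph{Outline of the paper:} Section~\ref{sec:prelim} contains the results we quote and three lemmas. The model and the main theorem are presented in Section~\ref{sec:model}. Compactness, the lower bound and the upper bound are proved in Sections~\ref{sec:comp}, \ref{sec:lower} and \ref{sec:upper}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $d\ge2$. We write $|A|$ for the Lebesgue measure of $A$, $\#A$ for its cardinality, $\partial^*A$ for its essential boundary in $\R^d$, and $c_d$ for the measure of the unit ball of $\R^{d-1}$. A \emph{rigid motion} is an affine map $\R^d\to\R^d$ with skew-symmetric gradient, and $\mathcal R$ is the space of such maps. If $a\in\mathcal R$, then $p\cdot a$ is constant on every line parallel to $p$.

Points $\alpha\in\delta\Z^d$ are \emph{nodes}, and the cubes $\alpha+[0,\delta)^d$ are \emph{cells}. A function $u$ on $\delta\Z^d$ is identified with its extension equal to $u(\alpha)$ on the cell of $\alpha$. We denote by $\hat u$ its continuous interpolation which, on each cell, is affine in each variable separately. This interpolation reproduces affine maps and commutes with lattice translations. If $u_\delta\to u$ in measure as $\delta\to0$, then also $\hat u_\delta\to u$ in measure. By finite dimensionality,
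\begin{equation}\label{nodal}
|\hat u|\le\sigma\text{ on half of a cell}\quad\Longrightarrow\quad|u|\le C\sigma\text{ at its vertices}.
\end{equation}

We fix a finite set $S\subset\Z^d\sm\{0\}$ with
\begin{equation}\label{stencil}
S=-S,\qquad e_i\in S,\qquad e_i\pm e_j\in S\quad\text{for all }i\ne j,
\end{equation}
and put $R:=\max_{\xi\in S}|\xi|$. For $p\in\Z^d\sm\{0\}$ we set
\[
\D^p_\delta u(\alpha):=\frac{(u(\alpha+\delta p)-u(\alpha))\cdot p}{\delta|p|^2},\qquad \D_\delta u(\alpha):=\big(\D^\xi_\delta u(\alpha)\big)_{\xi\in S}\in\R^S,
\]
and we omit $\delta$ when it equals $1$. Note that $\D^p u(\alpha)=\D^{-p}u(\alpha+p)$.

\subsection{$GSBD^2$ functions}
We refer to \cite{AFP} for sets of finite perimeter and Caccioppoli partitions, and to \cite{DM} for $GSBD$. The space $GSBD^2(U)$ consists of those $u\in GSBD(U)$ with $\E u\in L^2$ and $\hd(J_u)<+\infty$. The set $J_u$ is countably rectifiable, with normal $\nu_u$, one-sided approximate limits $u^\pm$, and jump $[u]=u^+-u^-$. A \emph{piecewise rigid motion} is a function $\sum_ja^j\chi_{P_j}$, where $a^j\in\mathcal R$ and $(P_j)_j$ is a Caccioppoli partition of $U$. It belongs to $GSBD^2(U)$ and has zero symmetrized gradient. In the next two statements $U$ is a bounded, connected, Lipschitz open set.

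\begin{thm}[{\cite[Theorem~1.1]{CC}}]\label{thm:CC}
Let $\sup_n\big(\|\E u_n\|_{L^2(U)}+\hd(J_{u_n})\big)<+\infty$. Then there are a subsequence, a Caccioppoli partition $(P_j)_j$ of $U$, rigid motions $b^j_n$, and $u\in GSBD^2(U)$ such that $u_n-\sum_jb_n^j\chi_{P_j}\to u$ a.e.\ and $\E u_n\rightharpoonup\E u$ in $L^2(U)$.
\end{thm}

\begin{thm}[{\cite[Theorems~1.1, 1.2 and 4.1]{CCS}}]\label{thm:CCS}
For every $w\in GSBD^2(U)$ there are $\omega\subset U$, $\tilde w\in H^1(U;\R^d)$ and $a\in\mathcal R$ such that $w=\tilde w$ in $U\sm\omega$ and
\[
\hd(\partial^*\omega)\le C\hd(J_w),\qquad\|\tilde w-a\|_{L^2(U)}\le C\diam(U)\|\E w\|_{L^2(U)}.
\]
The constant $C$ depends only on $U$, and is unchanged by dilations and isometries.
\end{thm}

In particular, $w\in H^1(U;\R^d)$ whenever $\hd(J_w)=0$.

\subsection{Some lemmas}
The first lemma describes which elongations are controlled by the bonds in $S$.

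\begin{lem}\label{lem:rigid}
Let $u\colon\Z^d\to\R^d$.
\begin{enumerate}
\item[(a)] On every cell, $|\E\hat u|^2\le C\sum_\beta|\D u(\beta)|^2$, where $\beta$ runs over the vertices of the cell.
\item[(b)] For every $p\in\Z^d\sm\{0\}$ there is a finite set $N_p\subset\Z^d$ such that
\begin{equation}\label{longbond}
|\D^pu(\alpha)|^2\le C_p\sum_{\beta\in\alpha+N_p}|\D u(\beta)|^2 .
\end{equation}
One may take for $N_p$ the nodes of a closed lattice cube containing $0$ and $p$.
\item[(c)] If $p=Ke_k+e_j$ with $j\ne k$ and $K\ge1$, then \eqref{longbond} holds with $N_p=\{0,e_k,\dots,Ke_k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each inequality compares two seminorms on a finite-dimensional space. It is therefore enough to show that the left-hand side vanishes when the right-hand side does.

(a) The edges parallel to $e_i$ give $\partial_i\hat u_i=0$ on the cell. For $i\ne j$, the function $\partial_j\hat u_i+\partial_i\hat u_j$ is then independent of $x_i$ and $x_j$. On a two-dimensional face parallel to $e_i$ and $e_j$ it equals twice the value of $\D^{e_i+e_j}u$ on the diagonal of that face, which is zero. Being affine in each of the other variables, it vanishes identically.

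(b) By (a), $\hat u$ is a rigid motion on each cell of the cube. Two rigid motions that agree on a facet coincide. So $\hat u$ is rigid on the cube, and $\D^pu(\alpha)=0$.

(c) Let $\alpha=0$, $k=1$, $j=2$, and write $\alpha_m=me_1$, $\beta_m=\alpha_m+e_2$, $b_m=u_2(\alpha_m)$. The bonds $e_1$ and $e_2$ give $u_1(\alpha_m)=u_1(0)$ and $u_2(\beta_m)=b_m$ for $0\le m\le K$. The diagonal bonds from $\alpha_{m-1}$ to $\beta_m$ and from $\alpha_{m+1}$ to $\beta_m$ give, respectively,
\[
u_1(\beta_m)-u_1(0)=b_{m-1}-b_m\quad(1\le m\le K),\qquad u_1(\beta_m)-u_1(0)=b_m-b_{m+1}\quad(0\le m<K).
\]
Hence $b_m-b_{m-1}$ equals a constant $c$, and $(u(\beta_K)-u(0))\cdot p=-Kc+Kc=0$.
\end{proof}

Let $0<\ell<+\infty$, and let $\mathcal F$ be the class of nonincreasing functions $f\colon\R\to[0,1]$ with $f=1$ on $(-\infty,0)$. For $s\in\R^d$ define
\begin{equation}\label{gamma}
I_\ell(f,s):=\ell\int_0^\infty f^2\dd t+\frac1\ell\sum_{k=1}^d\int_\R\big(f(t)-f(t+s_k)\big)^2\dd t,\qquad\gamma_\ell(s):=\inf_{f\in\mathcal F}I_\ell(f,s).
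\end{equation}

\begin{lem}\label{lem:profile}
The function $\gamma_\ell$ is continuous, positively $1$-homogeneous, and a nondecreasing function of each $|s_k|$. The infimum in \eqref{gamma} is attained at some $f$ with $f(0)=1$ and $f(+\infty)=0$, and
\begin{equation}\label{gammaformula}
\gamma_\ell(s)=\frac{\ell}{2\pi}\int_0^\infty\log\Big(1+\frac4{\ell^2}\sum_{k=1}^d\sin^2(s_kt)\Big)\frac{\mathrm dt}{t^2}.
\end{equation}
\end{lem}

\begin{proof}
For $f\in\mathcal F$, the function $r\mapsto\int_\R(f(t)-f(t+r))^2\dd t$ is even, nondecreasing in $|r|$, and $2$-Lipschitz. This gives monotonicity and continuity. Homogeneity follows by rescaling $t$.

Let $\Sigma_n$ be the random walk started at $0$ whose steps are drawn uniformly from the list $\pm s_1,\dots,\pm s_d$. Let $N$ be independent of it, with $\mathbb P(N\ge n)=q^n$ and $q:=2d/(2d+\ell^2)$. Put
\[
M:=\max_{0\le n\le N}\Sigma_n,\qquad f(t):=\mathbb P(M\ge t).
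\]
Then $f\in\mathcal F$, $f(0)=1$, and $f$ decays exponentially. Conditioning on the first step yields
\[
\ell^2f(t)+\sum_k\big(2f(t)-f(t+s_k)-f(t-s_k)\big)=0\qquad\text{for }t>0.
\]
Hence, for every bounded measurable $\psi$ vanishing on $(-\infty,0)$,
\[
\ell^2\int_0^\infty f\psi\dd t+\sum_k\int_\R\big(f(t)-f(t+s_k)\big)\big(\psi(t)-\psi(t+s_k)\big)\dd t=0 .
\]
The choice $\psi=g-f$, with $g\in\mathcal F$, shows by convexity that $f$ is a minimizer. The choice $\psi=1-f$ gives $\gamma_\ell(s)=\ell\int_0^\infty f\dd t=\ell\,\mathbb EM$.

We now use Kac's identity \cite{Kac,Spitzer}: for a random walk with integrable independent and identically distributed steps, $\mathbb E\max_{0\le m\le n}\Sigma_m=\sum_{m=1}^n\frac1m\mathbb E\Sigma_m^+$. Set $c(\tau):=\frac1d\sum_k\cos(s_k\tau)$. By symmetry and the formula $|x|=\frac2\pi\int_0^\infty(1-\cos x\tau)\tau^{-2}\dd\tau$,
\[
\mathbb EM=\sum_{m\ge1}\frac{q^m}m\,\mathbb E\Sigma_m^+=\frac1\pi\int_0^\infty\sum_{m\ge1}\frac{q^m(1-c(\tau)^m)}{m}\,\frac{\mathrm d\tau}{\tau^2}=\frac1\pi\int_0^\infty\log\frac{1-qc(\tau)}{1-q}\,\frac{\mathrm d\tau}{\tau^2}.
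\]
The substitution $\tau=2t$ gives \eqref{gammaformula}.
\end{proof}

For a finite set $X\subset\Z^d$ and $v\colon X\to[0,1]$, the phase-field energy in lattice units is
\[
\bG_\ell(v,X):=\frac\ell2\sum_{\alpha\in X}(1-v(\alpha))^2+\frac1{2\ell}\sum_{k=1}^d\ \sum_{\alpha,\,\alpha+e_k\in X}\big(v(\alpha+e_k)-v(\alpha)\big)^2 .
\]
A \emph{$k$-well} of $v$ is a set of consecutive nodes $\{\alpha+e_k,\dots,\alpha+(m-1)e_k\}\subset X$ on which $v<1$, which contains a zero of $v$, and such that $\alpha$ and $\alpha+me_k$ belong to $X\cap\{v=1\}$. For fixed $k$, distinct $k$-wells are disjoint. The next lemma is the key to the lower bound. Its proof uses the layer-cake representation, as for the classical rearrangement inequalities \cite[Chapter~3]{LL}.

\begin{lem}\label{lem:rearr}
Let $n_k$ be the number of $k$-wells of $v\colon X\to[0,1]$. Then
\[
\bG_\ell(v,X)\ge\frac\ell2\,\#\{v=0\}+\gamma_\ell(n_1,\dots,n_d).
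\]
\end{lem}

\begin{proof}
Put $g:=1-v$ and $m(r):=\frac12\#\{r<g<1\}$ for $0<r<1$. Since $m$ is nonnegative, nonincreasing and right-continuous, there is $f\in\mathcal F$ with $\{f>r\}=(-\infty,m(r))$ for all such $r$. We have
\begin{equation}\label{potential}
\ell\int_0^\infty f^2\dd t=\ell\int_0^12r\,m(r)\dd r=\frac\ell2\sum_{g(\alpha)<1}g(\alpha)^2 .
\end{equation}

Fix $k$ and $0<r<r'<1$. We say that a pair of numbers \emph{crosses} if one is at most $r$ and the other is larger than $r'$. The set of those $t$ for which $(f(t),f(t+n_k))$ crosses is $[m(r)-n_k,m(r'))$. Its length is $(n_k-m(r)+m(r'))^+$.

In each $k$-well take the first node where $g>r'$ together with its predecessor, and the last such node together with its successor. This gives $2n_k$ distinct bonds. If the values of $g$ on one of them do not cross, its outer endpoint lies in the well and in $\{r<g\le r'\}$. These endpoints are all distinct, so there are at most $2(m(r)-m(r'))$ of them. Thus $g$ crosses on at least $2(n_k-m(r)+m(r'))^+$ bonds parallel to $e_k$.

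For $a,b\in[0,1]$, the set of pairs $r<r'$ for which $(a,b)$ crosses has area $\frac12(a-b)^2$. Integrating in $r$ and $r'$ we obtain
\[
\sum_{\alpha,\,\alpha+e_k\in X}\big(g(\alpha+e_k)-g(\alpha)\big)^2\ge2\int_\R\big(f(t)-f(t+n_k)\big)^2\dd t .
\]
With \eqref{potential}, this yields $\bG_\ell(v,X)\ge\frac\ell2\#\{v=0\}+I_\ell(f,(n_1,\dots,n_d))$.
\end{proof}

\section{The discrete model and the main result}\label{sec:model}

Let $\Omega\subset\R^d$ be a bounded, connected, Lipschitz open set. The Dirichlet datum $u_0\in H^1(\R^d;\R^d)$ is imposed on a Lipschitz open set $\Omega_D\subset\Omega$, possibly empty. We denote by $u_0^\delta(\alpha)$ the mean of $u_0$ on the cell of $\alpha$. Let $S$ satisfy \eqref{stencil}, let $Q$ be a positive definite quadratic form on $\R^S$, and let $\delta=\delta(\e)\to0$ as $\e\to0$. We set
\[
\Omega_\delta:=\Omega\cap\delta\Z^d,\qquad R_\delta(\Omega):=\{\alpha\in\Omega_\delta:[\alpha,\alpha+\delta\xi]\subset\Omega\text{ for all }\xi\in S\},
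\]
and, for $u\colon\delta\Z^d\to\R^d$ and $v\colon\delta\Z^d\to\R$,
\begin{align*}
F_\e(u,v)&:=\sum_{\alpha\in R_\delta(\Omega)}\delta^dv(\alpha)^2\,Q\big(\D_\delta u(\alpha)\big),\\
G_\e(v)&:=\frac12\sum_{\alpha\in\Omega_\delta}\delta^d\Bigg(\frac{(1-v(\alpha))^2}\e+\e\sum_{k:\ \alpha+\delta e_k\in\Omega_\delta}\Big(\frac{v(\alpha+\delta e_k)-v(\alpha)}\delta\Big)^2\Bigg).
\end{align*}
Thus $G_\e(v)=\delta^{d-1}\bG_{\delta/\e}(v(\delta\,\cdot),\delta^{-1}\Omega_\delta)$. We define $E_\e(u,v):=F_\e(u,v)+G_\e(v)$ if $u$ and $v$ are lattice functions with $u=u_0^\delta$ and $v=1$ at the nodes of $\Omega_D$. For all other measurable pairs on $\Omega$ we put $E_\e(u,v):=+\infty$. Truncating $v$ to $[0,1]$ does not increase the energy.

The limit densities are
\[
W(M):=Q\Big(\Big(\frac{M\xi\cdot\xi}{|\xi|^2}\Big)_{\xi\in S}\Big),\qquad M\in\R^{d\times d}_{sym},
\]
and, for $\zeta\in\R^d\sm\{0\}$ and $|\nu|=1$,
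\[
\varphi_\ell(\zeta,\nu):=\begin{cases}1&\text{if }\ell=0,\\ \ell\,h(\zeta,\nu)+\gamma_\ell(\nu)&\text{if }0<\ell<+\infty,\\+\infty&\text{if }\ell=+\infty,\end{cases}\qquad h(\zeta,\nu):=\max_{\xi\in S,\ \xi\cdot\zeta\ne0}|\xi\cdot\nu| .
\]
By \eqref{gammaformula} this agrees with \eqref{formula}. Note that $h>0$. Indeed, let $\nu_k\ne0$. Either $\zeta_k\neq0$ and we take $\xi=e_k$, or we pick $j$ with $\zeta_j\neq0$ and take one of $e_k\pm e_j$. We set
\[
\mathcal G_\ell(u):=\int_\Omega W(\E u)\dd x+\int_{J_u}\varphi_\ell([u],\nu_u)\dd\hd
\]
if $u\in GSBD^2(\Omega)$ and $u=u_0$ a.e.\ in $\Omega_D$, and $\mathcal G_\ell(u):=+\infty$ otherwise. By Theorem~\ref{thm:CCS}, $\mathcal G_\infty$ is finite only on $H^1(\Omega;\R^d)$.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\delta/\e\to\ell\in[0,+\infty]$ as $\e\to0$. Then:
\begin{itemize}
\item[(i)] $E_\e$ $\Gamma$-converges, with respect to convergence in measure in $\Omega$, to the functional equal to $\mathcal G_\ell(u)$ if $v=1$ a.e., and to $+\infty$ otherwise;
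\item[(ii)] if $\sup_\e E_\e(u_\e,v_\e)<+\infty$, then $v_\e\to1$ in measure, and there are a subsequence, piecewise rigid motions $a_\e$ vanishing in $\Omega_D$, and $u\in GSBD^2(\Omega)$ such that
\[
\hat u_\e-a_\e\to u\ \text{ in measure},\qquad\mathcal G_\ell(u)\le\liminf_{\e\to0}E_\e(u_\e,v_\e);
\]
\item[(iii)] $\mathcal G_\ell$ has a minimizer and $\inf E_\e\to\min\mathcal G_\ell$. If $E_\e(u_\e,v_\e)-\inf E_\e\to0$, then the function $u$ in {\rm(ii)} minimizes $\mathcal G_\ell$.
\end{itemize}
\end{thm}

\begin{oss}\label{rem:CSS}
The energy of \cite{CSS} corresponds to $d\in\{2,3\}$, $S=\{-1,0,1\}^d\sm\{0\}$, and
\[
Q(z)=\frac\lambda2\sum_{\xi\in S}\sigma_{|\xi|}z_\xi^2+\frac\theta{2^d}\sum_{k\in\{-1,1\}^d}\Big(\sum_{i=1}^dz_{k_ie_i}\Big)^2,
\]
with positive $\lambda$, $\theta$, $\sigma_{|\xi|}$. There, the elastic energy also has nonnegative terms from nodes whose stencil lies only partly in the domain. This makes no difference: our lower bound uses only $R_\delta(\Omega)$, and our upper bound holds for the sum over all of $\Omega_\delta$.

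We impose the datum on an open set, as is done in \cite[Sections~4 and 5]{CSS}: our $\Omega$ and $\Omega_D$ play the role of $\widetilde\Omega$ and $\widetilde\Omega\sm\overline\Omega$ there. Cracks on $\Omega\cap\partial\Omega_D$ are included in $J_u$. We require $\Omega_D$ to be Lipschitz, and do not need the star-shapedness condition of \cite{CSS} on the Dirichlet boundary.

Finally, the map $M\mapsto(M\xi\cdot\xi/|\xi|^2)_{\xi\in S}$ is injective by \eqref{stencil}. A positive definite form on its range extends to one on $\R^S$. So every positive definite $W$ is attained, already with nearest and next-to-nearest neighbors.
\end{oss}

\begin{oss}\label{rem:example}
Let $0<\ell<+\infty$, let $\xi_0$ be a longest vector of $S$, and let $\nu=\xi_0/|\xi_0|$. Then $h(\zeta,\nu)=|\xi_0|$ if $\zeta\cdot\nu\ne0$, while $h(\zeta,\nu)<|\xi_0|$ if $\zeta\cdot\nu=0$. On this plane a sliding crack is thus strictly cheaper than any other, whatever the stencil.

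For $s=e_1$ the minimizer in \eqref{gamma} is $f(t)=r^{\lceil t\rceil}$, $t>0$, where $r\in(0,1)$ solves $r+r^{-1}=2+\ell^2$. Hence $\gamma_\ell(e_1)=\frac12(\sqrt{\ell^2+4}-\ell)$. For the stencil of \cite{CSS} we get $\varphi_\ell(\zeta,e_1)=\frac12(\ell+\sqrt{\ell^2+4})$ for all $\zeta$. With $l:=\ell/\sqrt2$, \eqref{gammaformula} gives $\gamma_\ell((e_1+e_2)/\sqrt2)=\gamma_l(e_1)$, so that
\[
\varphi_\ell\Big(\zeta,\frac{e_1+e_2}{\sqrt2}\Big)=\frac{l+\sqrt{l^2+4}}2+\begin{cases}0&\text{if $\zeta$ is parallel to }e_1-e_2,\\ l&\text{otherwise.}\end{cases}
\]
\end{oss}

\section{Compactness}\label{sec:comp}

In this section we obtain the limit displacement. Property (b) below will allow us to prove the lower bound even when parts of the body escape to infinity.

\begin{prop}\label{prop:comp}
Let $\sup_\e E_\e(u_\e,v_\e)<+\infty$ and $0\le v_\e\le1$. Then $v_\e\to1$ in measure. Along a subsequence there are a Caccioppoli partition $(P_j)_j$ of $\Omega$, piecewise rigid motions $a_\e=\sum_ja^j_\e\chi_{P_j}$, and $u\in GSBD^2(\Omega)$ such that:
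\begin{enumerate}
\item[(a)] $\hat u_\e-a_\e\to u$ in measure, and $a_\e=0$, $u=u_0$ a.e.\ in $\Omega_D$. If $u_\e$ converges in measure in $\Omega$, then $a_\e=0$ in $\Omega$.
\item[(b)] For all $i,j$ and $p\in\Z^d$, the affine function $p\cdot(a^i_\e-a^j_\e)$ either tends to zero or diverges in norm.
\item[(c)] $v_\e\D^\xi_\delta u_\e\rightharpoonup\E u\,\xi\cdot\xi/|\xi|^2$ in $L^2(\Omega')$, for all $\xi\in S$ and $\Omega'\subset\subset\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The bound on $G_\e$ gives $v_\e\to1$ in measure, and
\begin{equation}\label{fewnodes}
\#\{\alpha\in\Omega_\delta:v_\e(\alpha)<3/4\}\le C\e\delta^{-d}.
\end{equation}

\noindent\textbf{Step 1.} We cut away the damaged zone, following \cite[Proposition~4.1]{CSS}. Call a cell \emph{inner} if its distance from $\R^d\sm\Omega$ exceeds $R\delta$, and \emph{damaged} if it is inner and $v_\e<3/4$ at one of its vertices. Since $\Omega$ is Lipschitz, only $O(\delta^{1-d})$ cells meeting $\Omega$ are not inner. Let $K^0_\e$ be their union.

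If $\delta\ge\e$, let $K_\e$ be the union of $K_\e^0$ and the damaged cells. By \eqref{fewnodes} its perimeter is bounded.

If $\delta<\e$, let $U_\e$ be the interior of the union of the inner cells. By convexity and Young's inequality, $\int_{U_\e}(1-\hat v_\e)|\nabla\hat v_\e|\dd x\le CG_\e(v_\e)$. The coarea formula provides $s_\e\in(\frac12,\frac34)$ such that $\{\hat v_\e<s_\e\}$ has bounded perimeter in $U_\e$. Moreover, the oscillation of $\hat v_\e$ exceeds $\frac14$ on at most $C\delta^{2-d}/\e\le C\delta^{1-d}$ inner cells. Let $K_\e$ be the union of these cells, of $K_\e^0$, and of $U_\e\cap\{\hat v_\e<s_\e\}$.

In both cases $K_\e$ has bounded perimeter and is contained in the union of $K_\e^0$ and the damaged cells, so $|K_\e|\to0$. Every cell that meets $\Omega\sm K_\e$ is inner and has $v_\e\ge\frac14$ at all its vertices. By Lemma~\ref{lem:rigid}(a), the functions $\bar u_\e:=\hat u_\e\chi_{\Omega\sm K_\e}$ satisfy the assumption of Theorem~\ref{thm:CC}. Along a subsequence we get
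\[
\hat u_\e-\sum_jb^j_\e\chi_{P_j}\to\tilde u\ \text{ in measure},\qquad\E\bar u_\e\rightharpoonup\E\tilde u\ \text{ in }L^2(\Omega).
\]
We may discard the negligible $P_j$.

\smallskip
\noindent\textbf{Step 2.} We normalize the rigid motions. After a diagonal extraction, each of the countably many sequences $b^j_\e$ and $p\cdot(b^i_\e-b^j_\e)$ either converges or diverges in norm. Let $\mathcal L$ be the space of linear functionals on $\prod_j\mathcal R$ that depend on finitely many components, and write $b_\e:=(b_\e^j)_j$. The functionals $\Lambda\in\mathcal L$ for which $\Lambda(b_\e)$ converges form a subspace, on which $\Lambda\mapsto\lim_\e\Lambda(b_\e)$ is linear. Extend this map linearly to $\mathcal L$. The algebraic dual of $\mathcal L$ is $\prod_j\mathcal R$. Hence there is $b=(b^j)_j$ such that $\Lambda(b_\e-b)\to0$ whenever $\Lambda(b_\e)$ converges.

Set $u:=\tilde u+\sum_jb^j\chi_{P_j}\in GSBD^2(\Omega)$. If $b^j_\e$ diverges, let $a^j_\e:=b^j_\e-b^j$. If it converges, its limit is $b^j$, and we let $a_\e^j:=0$. Then (b) holds, $\hat u_\e-a_\e\to u$ in measure, and $\E u=\E\tilde u$. If $\hat u_\e$ converges in measure on a subset of $P_j$ of positive measure, then so does $b^j_\e$, and thus $a^j_\e=0$. Since $\hat u_\e\to u_0$ in measure in $\Omega_D$, we obtain (a).

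\smallskip
\noindent\textbf{Step 3.} We prove (c). Let $g_\e:=\D^\xi_\delta u_\e$ at the nodes of $R_\delta(\Omega)$ where $v_\e\ge\frac34$, and $g_\e:=0$ at the other nodes. The sequences $v_\e\D^\xi_\delta u_\e$, $g_\e$ and $\hat g_\e$ are bounded in $L^2(\Omega')$. The first two differ by a sequence tending to zero in measure. The last two differ by a sequence tending to zero against Lipschitz test functions. So all three have the same weak limits.

For a.e.\ $x\in\Omega'$ at distance larger than $(R+2d)\delta$ from the nodes counted in \eqref{fewnodes},
\[
\hat g_\e(x)=\frac{(\hat u_\e(x+\delta\xi)-\hat u_\e(x))\cdot\xi}{\delta|\xi|^2}=\int_0^1\frac{\E\bar u_\e(x+t\delta\xi)\,\xi\cdot\xi}{|\xi|^2}\dd t .
\]
The remaining points form a set of measure $O(\e)$. The last integral converges weakly in $L^2(\Omega')$ to $\E u\,\xi\cdot\xi/|\xi|^2$, and (c) follows.
\end{proof}

\section{Semicontinuity properties}\label{sec:lower}

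We first bound the surface energy from below for configurations close to a flat crack, working in lattice units. The general case then follows by the blow-up method of \cite{FM}.

\begin{prop}\label{prop:flat}
Let $\zeta\ne0$, $|\nu|=1$, $L_n\to+\infty$ and $\ell_n\to\ell\in[0,+\infty]$, with $L_n\ell_n\to+\infty$. Let $X_n:=\Z^d\cap B_{L_n}(0)$, $u_n\colon\Z^d\to\R^d$, $v_n\colon X_n\to[0,1]$, and $a_n^\pm\in\mathcal R$. Assume that:
\begin{itemize}
\item[(H1)] $\sum_{\alpha\in X_n}v_n(\alpha)^2|\D u_n(\alpha)|^2=o(L_n^{d-2})$;
\item[(H2)] for every $\sigma>0$, $|u_n-a_n^\pm|\le\sigma$ at all but $o(L_n^d)$ nodes of $X_n\cap\{\pm x\cdot\nu>0\}$;
\item[(H3)] for every $p\in\Z^d$, $|p\cdot(a_n^+-a_n^-)|\ge\frac12|p\cdot\zeta|$ at all but $o(L_n^d)$ nodes of $X_n$.
\end{itemize}
Then
\[
\liminf_{n\to\infty}\frac{\bG_{\ell_n}(v_n,X_n)}{c_dL_n^{d-1}}\ge\varphi_\ell(\zeta,\nu).
\]
\end{prop}

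\begin{proof}
We drop the index $n$, except in $\ell_n$, and write $\bG:=\bG_{\ell_n}(v,X)$. We may assume that $\bG\le CL^{d-1}$. Fix $\kappa\in(0,\frac14)$ and set
\[
Z:=\{\alpha\in X:v(\alpha)\le\kappa\},\qquad Y:=\{\alpha\in X:v(\alpha)<1-\kappa\},\qquad A:=c_d\big((1-2\kappa)L\big)^{d-1}.
\]
Then
\begin{equation}\label{Ybound}
\#Y\le C\kappa^{-2}L^{d-1}/\ell_n=o(L^d).
\end{equation}

\noindent\textbf{Step 1: slicing.} Let $p\in\Z^d$ with $p\cdot\zeta\ne0$ and $p\cdot\nu\ne0$. Consider the oblique cylinder
\[
T_p:=\{y+tp:\ y\cdot\nu=0,\ |y|<(1-2\kappa)L,\ |t||p|<\kappa L\}\subset B_{(1-\kappa)L}(0).
\]
We call \emph{chains} the nonempty sets $(\alpha+\Z p)\cap T_p$ with $\alpha\in\Z^d$. A property holds for \emph{most} chains if it fails for only $o(L^{d-1})$ of them. Every chain has $\kappa L/|p|+O(1)$ nodes on each side of $\nu^\perp$, and $T_p$ contains $|T_p|+O(L^{d-1})$ nodes. Hence the number of chains is
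\begin{equation}\label{chains}
|p\cdot\nu|A+o(L^{d-1}).
\end{equation}
The functions $p\cdot a^\pm$ are constant along each chain. By (H2), (H3) and \eqref{Ybound}, most chains contain two nodes $\alpha^\pm\notin Y$ with
\[
|(u(\alpha^+)-u(\alpha^-))\cdot p|\ge\tfrac14|p\cdot\zeta| .
\]
Suppose that $\mathcal B$ is a set of nodes of $T_p$ such that
\begin{equation}\label{badset}
\sum_{\alpha\in(\Z^d\cap T_p)\sm\mathcal B}|\D^pu(\alpha)|^2=o(L^{d-2}).
\end{equation}
Then most chains have a step $(\alpha,\alpha+p)$, between $\alpha^-$ and $\alpha^+$, with $\alpha\in\mathcal B$. Indeed, by the Cauchy-Schwarz inequality, a chain that has nodes $\alpha^\pm$ but no such step contributes at least $c/L$ to the sum in \eqref{badset}, with $c>0$ independent of $n$.

\smallskip
\noindent\textbf{Step 2: counting zeros.} Take $p=\xi\in S$ with $\xi\cdot\zeta\ne0$ and $|\xi\cdot\nu|=h(\zeta,\nu)$. Let $\mathcal B$ consist of the nodes $\alpha\in T_p$ for which both $\alpha$ and $\alpha+\xi$ lie in $Z$. Since $S=-S$, (H1) implies \eqref{badset}. So most chains contain two nodes of $Z$, and
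\begin{equation}\label{zeros}
\#Z\ge2h(\zeta,\nu)A-o(L^{d-1}).
\end{equation}
As $\bG\ge\frac12\ell_n(1-\kappa)^2\#Z$, this contradicts $\bG\le CL^{d-1}$ if $\ell=+\infty$. That case is therefore settled.

\smallskip
\noindent\textbf{Step 3: the case $0<\ell<+\infty$.} Put $\tilde v:=\min\{1,(v-\kappa)^+/(1-2\kappa)\}$. Then $\{\tilde v=0\}=Z$, $\{\tilde v<1\}=Y$, and
\begin{equation}\label{trunc}
\bG\ge(1-o(1))(1-2\kappa)^2\,\bG_\ell(\tilde v,X).
\end{equation}
Let $n_k$ be the number of $k$-wells of $\tilde v$. We claim that
\begin{equation}\label{wells}
\liminf n_k/A\ge|\nu_k|\qquad\text{for }k=1,\dots,d.
\end{equation}
We may suppose $\nu_k\ne0$. Choose $j\ne k$ with $(\zeta_k,\zeta_j)\ne(0,0)$. For all large $K\in\N$, the vector $p=Ke_k+e_j$ is admissible in Step~1. Let $\mathcal B$ consist of the nodes $\alpha\in T_p$ for which one of $\alpha,\alpha+e_k,\dots,\alpha+Ke_k$ lies in $Z$. By Lemma~\ref{lem:rigid}(c) and (H1), condition \eqref{badset} holds. Hence
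\[
\#\mathcal B\ge(K|\nu_k|-1)A-o(L^{d-1}).
\]
Each node of $Z$ involved here lies in $B_{(1-\kappa)L+K}(0)$, and belongs to a maximal run of consecutive nodes of $Y$ in the direction $e_k$. Such a run is either a $k$-well, or it reaches the boundary of $X$ and then has at least $\kappa L/2$ nodes. By \eqref{Ybound} there are $o(L^{d-1})$ runs of the second kind. A run of $m$ nodes accounts for at most $m+K$ elements of $\mathcal B$. Therefore
\[
\#\mathcal B\le\#Y+Kn_k+o(L^{d-1}).
\]
By \eqref{Ybound}, $\#Y\le C_\kappa A$ with $C_\kappa$ independent of $K$. Thus $\liminf n_k/A\ge|\nu_k|-(1+C_\kappa)/K$, and \eqref{wells} follows as $K\to\infty$.

Now we apply Lemma~\ref{lem:rearr} to $\tilde v$. By \eqref{zeros}, \eqref{trunc}, \eqref{wells}, and the monotonicity, homogeneity and continuity of $\gamma_\ell$,
\[
\liminf\bG/A\ge(1-2\kappa)^2\big(\ell\,h(\zeta,\nu)+\gamma_\ell(\nu)\big).
\]
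We conclude by letting $\kappa\to0$.

\smallskip
\noindent\textbf{Step 4: the case $\ell=0$.} Choose $p\in\Z^d$ with $p\cdot\zeta\ne0$ and $|p\cdot\nu|\ge(1-\kappa)|p|$. Let $N_p$ be the cube of Lemma~\ref{lem:rigid}(b), and let $\mathcal B$ consist of the nodes $\alpha\in T_p$ for which $\alpha+N_p$ meets $Z$. Again \eqref{badset} holds. The oscillation of $v$ on $\alpha+N_p$ exceeds $\kappa$ for at most $C_{p,\kappa}\ell_n\bG=o(L^{d-1})$ nodes $\alpha\in T_p$. So most chains have a node between $\alpha^-$ and $\alpha^+$ at which $v\le2\kappa$. For $g:=1-v$, Young's inequality gives
\[
\frac{\ell_n}4\big(g(\alpha)^2+g(\alpha+p)^2\big)+\frac{(g(\alpha+p)-g(\alpha))^2}{2\ell_n|p|^2}\ge\frac{|g(\alpha+p)^2-g(\alpha)^2|}{2|p|}.
\]
We sum over all steps of all chains. On the right, most chains contribute at least $((1-2\kappa)^2-\kappa^2)/|p|$. On the left we get at most $\bG$. Indeed, write $p$ as a sum of unit steps and let $\Delta_k$ denote the forward difference along $e_k$. The Minkowski and Cauchy-Schwarz inequalities give
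\[
\|g(\cdot+p)-g\|_{\ell^2(\Z^d\cap T_p)}\le\sum_k|p_k|\,\|\Delta_kg\|_{\ell^2}\le|p|\Big(\sum_k\|\Delta_kg\|^2_{\ell^2}\Big)^{1/2},
\]
where the last norms are taken over the bonds in $X$. By \eqref{chains}, $\liminf\bG/A\ge(1-\kappa)((1-2\kappa)^2-\kappa^2)$, and we let $\kappa\to0$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\delta/\e\to\ell\in[0,+\infty]$, and let $(u_\e,v_\e)$ and $u$ be as in Proposition~\ref{prop:comp}. Then, along the subsequence given there,
\[
\liminf_{\e\to0}F_\e(u_\e,v_\e)\ge\int_\Omega W(\E u)\dd x,\qquad\liminf_{\e\to0}G_\e(v_\e)\ge\int_{J_u}\varphi_\ell([u],\nu_u)\dd\hd .
\]
\end{prop}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:comp}(c) and the convexity of $Q$.

For the second, let $\mu_\e$ and $\lambda_\e$ be the atomic measures that assign to each node its term in $G_\e(v_\e)$ and $F_\e(u_\e,v_\e)$, respectively. We pass to a subsequence which realizes the lower limit of $G_\e(v_\e)$ and along which these measures converge weakly$^*$ in $\Omega$, to $\mu$ and $\lambda$. By \cite[Theorems~2.22, 2.83 and 4.17]{AFP}, $\hd$-a.e.\ $x_0\in J_u$ has the following properties, where $\nu:=\nu_u(x_0)$ and $B_\rho:=B_\rho(x_0)$.
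\begin{itemize}
\item The limit $m(x_0):=\lim_{\rho\to0}\mu(\overline B_\rho)/(c_d\rho^{d-1})$ exists and is finite, and $\lambda(\overline B_\rho)=O(\rho^{d-1})$.
\item There are indices $i,j$, possibly equal, such that $P_i$ and $P_j$ fill the half-balls $B_\rho\cap\{(x-x_0)\cdot\nu>0\}$ and $B_\rho\cap\{(x-x_0)\cdot\nu<0\}$, respectively, up to sets of measure $o(\rho^d)$.
\end{itemize}
Moreover, $\mu(\Omega)\ge\int_{J_u}m\dd\hd$. It thus suffices to prove that $m(x_0)\ge\varphi_\ell(\zeta,\nu)$, where $\zeta:=[u](x_0)$.

Set $a_\e^+:=a_\e^i+u^+(x_0)$ and $a^-_\e:=a^j_\e+u^-(x_0)$. By Proposition~\ref{prop:comp}(b), for every $p\in\Z^d$ the affine function $p\cdot(a_\e^+-a_\e^-)$ either converges to $p\cdot\zeta$ or diverges in norm. In both cases, for fixed $\rho$, the inequality
\begin{equation}\label{active}
|p\cdot(a_\e^+-a_\e^-)|\ge\tfrac12|p\cdot\zeta|
\end{equation}
holds in $B_\rho$ outside a slab whose width tends to zero with $\e$.

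Let $\rho_n\to0$. We choose $\e=\e_n$, with mesh size $\delta_n$, so small that $\e_n+\delta_n\le\rho_n/n$, that for $|p|\le n$ the inequality \eqref{active} fails at no more than $\frac1n(\rho_n/\delta_n)^d$ nodes of $B_{\rho_n}$, and that
\[
\mu_\e(B_{\rho_n})\le\mu(\overline B_{\rho_n})+\rho_n^d,\qquad\lambda_\e(B_{\rho_n})\le\lambda(\overline B_{\rho_n})+\rho_n^d,\qquad\int_{B_{\rho_n}}\min\{1,|\hat u_\e-a_\e-u|\}\dd x\le\rho_n^{d+1}.
\]
Let $x_n$ be a node nearest to $x_0$, and put $L_n:=\rho_n/\delta_n-d$ and $\ell_n:=\delta_n/\e_n$. Define $u_n$, $v_n$, $a_n^\pm$ by composing $u_{\e_n}$, $v_{\e_n}$, $a^\pm_{\e_n}$ with $\alpha\mapsto x_n+\delta_n\alpha$. Then $L_n\to+\infty$, $L_n\ell_n\to+\infty$, and (H3) holds. Condition (H1) holds because
\[
\sum_{X_n}v_n^2|\D u_n|^2\le C\delta_n^{2-d}\lambda_{\e_n}(B_{\rho_n})\le C\rho_nL_n^{d-2}.
\]
For every $\sigma>0$ we have $|\hat u_{\e_n}-a^\pm_{\e_n}|\le\sigma$ in the corresponding half-ball, outside a set of measure $o(\rho_n^d)$. Applying \eqref{nodal} to $u_{\e_n}-a_{\e_n}^\pm$ gives (H2). Finally, $\delta_n^{d-1}\bG_{\ell_n}(v_n,X_n)\le\mu_{\e_n}(B_{\rho_n})$. Proposition~\ref{prop:flat} now yields $m(x_0)\ge\varphi_\ell(\zeta,\nu)$.
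\end{proof}

\section{The upper limit}\label{sec:upper}

We build recovery sequences for $u=u_0+w$, where $w$ vanishes in $\Omega_D$. We first approximate $w$ by functions whose jump set consists of finitely many flat discs, on each of which the jump has a fixed direction, and of a remainder of small area.

\begin{defn}\label{def:simple}
A function $w\colon\R^d\to\R^d$ is \emph{simple} if
\begin{equation}\label{simple}
w=\Big(\phi+\sum_{i=1}^m\theta_i\,\zeta_i\,\chi_{H_i}\Big)\chi_{\R^d\sm\omega},
\end{equation}
where:
\begin{itemize}
\item $\phi\in C_c^\infty(\R^d\sm\overline{\Omega_D};\R^d)$, and $\omega$ is a bounded open set with smooth boundary;
\item $\zeta_i\in\R^d\sm\{0\}$, and $\theta_i\in C_c^\infty(B_i)$ for some open balls $B_i\subset\subset\Omega$;
\item $H_i$ is an open half-space with normal $\nu_i$, $\partial H_i$ meets $B_i$, and $\overline{B_i\cap H_i}\cap\overline{\Omega_D}=\emptyset$.
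\end{itemize}
Given such a representation, we write $\Sigma_i:=\overline{B_i}\cap\partial H_i$ and $\mathcal S_\ell(w):=\sum_i\varphi_\ell(\zeta_i,\nu_i)\hd(\Sigma_i)$.
\end{defn}

We shall use that, since $\Omega_D$ is Lipschitz, every function in $H^1(\R^d;\R^d)$ that vanishes a.e.\ in $\Omega_D$ is an $H^1$-limit of functions in $C_c^\infty(\R^d\sm\overline{\Omega_D};\R^d)$.

\begin{lem}\label{lem:sobolev}
Let $\psi\in GSBD^2(\Omega)$ vanish in $\Omega_D$. Then there are $\phi\in H^1(\R^d;\R^d)$, vanishing in $\Omega_D$, and a bounded set $\omega$, such that $\psi=\phi$ a.e.\ in $\Omega\sm\omega$ and $\hd(\partial^*\omega)\le C\hd(J_\psi)$. The constant depends only on $\Omega$ and $\Omega_D$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:CCS} gives $\omega'\subset\Omega$ and $\tilde\psi\in H^1(\Omega;\R^d)$ with $\psi=\tilde\psi$ in $\Omega\sm\omega'$. We extend $\tilde\psi$ to a function in $H^1(\R^d;\R^d)$. Let $T\colon H^1(\Omega_D)\to H^1(\R^d)$ be the extension operator built from a partition of unity and from the bi-Lipschitz reflections $R_j$ across $\partial\Omega_D$, in finitely many Lipschitz charts $U_j$. Since $\tilde\psi=0$ in $\Omega_D\sm\omega'$, the function $T(\tilde\psi|_{\Omega_D})$ vanishes a.e.\ outside
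\[
\omega:=\omega'\cup\bigcup_jR_j(\omega'\cap U_j\cap\Omega_D).
\]
By the trace inequality in $BV$ and the isoperimetric inequality,
\[
\hd(\partial^*\omega)\le C\big(\hd(\partial^*\omega')+|\omega'|\big)\le C\hd(J_\psi).
\]
We take $\phi:=\tilde\psi-T(\tilde\psi|_{\Omega_D})$.
\end{proof}

\begin{prop}\label{prop:density}
Let $\ell<+\infty$, and let $w\in GSBD^2(\Omega)$ vanish in $\Omega_D$. Then there are simple functions $w_n$, with sets $\omega_n$ in \eqref{simple}, such that $w_n\to w$ in measure in $\Omega$, $\E w_n\to\E w$ in $L^2(\Omega)$, $\hd(\partial\omega_n)\to0$, and
\[
\limsup_{n\to\infty}\mathcal S_\ell(w_n)\le\int_{J_w}\varphi_\ell([w],\nu_w)\dd\hd .
\]
\end{prop}

\begin{proof}
Fix $\eta\in(0,\frac1{10})$. The constants $C$ below do not depend on $\eta$, whereas the terms $o(\cdot)$, which refer to $\rho\to0$, may. The use of Theorem~\ref{thm:CCS} on the two sides of a jump point, in Step~1, follows \cite{CFS}.

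\smallskip
\noindent\textbf{Step 1: behavior at a jump point.} For $x\in J_w$ and $\rho=2^{-k}$, write $\nu:=\nu_w(x)$, $\zeta:=[w](x)$, $B=B_\rho:=B_\rho(x)$, and
\[
H:=\{y:(y-x)\cdot\nu>\eta\rho\},\qquad B_\rho^\pm:=\{y\in B:\pm(y-x)\cdot\nu>\eta\rho\}.
\]
By rectifiability and the standard differentiation theorems, for $\hd$-a.e.\ $x\in J_w$ we have
\begin{gather}
\hd(J_w\cap B)=(c_d+o(1))\rho^{d-1},\qquad\hd\big(J_w\cap(B^+_\rho\cup B_\rho^-\cup\partial B)\big)=o(\rho^{d-1}),\label{pt1}\\
\int_B|\E w|^2\dd y=o(\rho^{d-1}),\qquad\int_{J_w\cap B}\varphi_\ell([w],\nu_w)\dd\hd=\big(\varphi_\ell(\zeta,\nu)+o(1)\big)c_d\rho^{d-1}.\label{pt2}
\end{gather}
At $\hd$-a.e.\ $x\in J_w\cap\partial\Omega_D$, the boundary $\partial\Omega_D$ is differentiable with normal $\pm\nu$. There we orient $\nu$ out of $\Omega_D$, so that $w^-(x)=0$. For a.e.\ $x\in J_w$ and small $\rho$ we then have $\overline{B\cap H}\cap\overline{\Omega_D}=\emptyset$, and $B\cap\Omega_D=\emptyset$ unless $x\in\partial\Omega_D$.

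We apply Theorem~\ref{thm:CCS} in $B_\rho^\pm$. It gives sets $\omega_\rho^\pm$, outside which $w$ agrees with a function in $H^1(B_\rho^\pm;\R^d)$, and rigid motions $a_\rho^\pm$, such that
\begin{equation}\label{korn}
\hd(\partial^*\omega^\pm_\rho)=o(\rho^{d-1}),\qquad|\omega^\pm_\rho|=o(\rho^d),\qquad\int_{B_\rho^\pm\sm\omega_\rho^\pm}|w-a_\rho^\pm|^2\dd y=o(\rho^{d+1}).
\end{equation}
The sets $B^\pm_\rho\sm\omega^\pm_\rho$ and $B^\pm_{\rho/2}\sm\omega^\pm_{\rho/2}$ share a fixed fraction of $B_\rho$. As the maps $a^\pm_\rho$ are affine, it follows that $\|a^\pm_\rho-a^\pm_{\rho/2}\|_{L^\infty(B_\rho)}=o(\rho^{1/2})$. Summing over the dyadic radii larger than $\rho$ gives $|\nabla a^\pm_\rho|=o(\rho^{-1/2})$. Summing over the smaller ones gives $|a^\pm_\rho(x)-c^\pm|=o(\rho^{1/2})$ for some $c^\pm\in\R^d$. Hence $a_\rho^\pm$ may be replaced by $c^\pm$ in \eqref{korn}, and so $c^\pm=w^\pm(x)$. Put
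\[
\bar w:=w^-(x)+\zeta\chi_H,\qquad U:=(B^+_\rho\sm\omega_\rho^+)\cup(B_\rho^-\sm\omega_\rho^-).
\]
We have shown that
\begin{equation}\label{rate}
\int_U|w-\bar w|^2\dd y=o(\rho^{d+1}).
\end{equation}

\noindent\textbf{Step 2: local flattening.} Let $\theta\in C_c^\infty(B;[0,1])$ equal $1$ on $B_{(1-\eta)\rho}$, with $|\nabla\theta|\le2/(\eta\rho)$. Define
\[
w':=\bar w+(1-\theta)(w-\bar w)\chi_U\ \text{ in }B,\qquad w':=w\ \text{ in }\Omega\sm B .
\]
Then $w'\in GSBD^2(\Omega)$ and $w'=0$ in $\Omega_D$. By \eqref{pt2} and \eqref{rate}, $\int_B|\E w'|^2\dd y=o(\rho^{d-1})$.

The function $w'-\theta\zeta\chi_H$ is constant in $B_{(1-\eta)\rho}$. Up to a negligible set, its jumps in $\overline B$ are contained in the union of $\partial^*\omega_\rho^\pm$, of $J_w\cap\partial B$, of the band $\partial B\cap\{|(y-x)\cdot\nu|\le\eta\rho\}$, and of the two flat rings $\partial B^\pm_\rho\cap(B\sm B_{(1-\eta)\rho})$. By \eqref{pt1} and \eqref{korn}, their total area is at most $C\eta\rho^{d-1}$ for small $\rho$.

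\smallskip
\noindent\textbf{Step 3: conclusion.} By the Vitali-Besicovitch theorem, we can cover $J_w$, up to a set of $\hd$-measure less than $\eta$, by finitely many disjoint closed balls $\overline{B_i}\subset\Omega$ as above. We take their radii $\rho_i\le\eta$ so small that each error term $o(\rho^{d-1})$ above is at most $\eta\rho_i^{d-1}$ and each $o(1)$ is at most $\eta\min\{1,c_d\}$. Then $\sum_i\rho_i^{d-1}\le C$ by \eqref{pt1}. Let $w'$ now denote the function obtained by performing Step~2 in all these balls. We have
\[
|\{w'\ne w\}|\le C\eta,\qquad\|\E w'-\E w\|_{L^2(\Omega)}^2\le C\eta,
\]
and, by \eqref{pt2},
\[
\sum_i\varphi_\ell(\zeta_i,\nu_i)\hd(\overline{B_i}\cap\partial H_i)\le\int_{J_w}\varphi_\ell([w],\nu_w)\dd\hd+C\eta .
\]
The function $\psi:=w'-\sum_i\theta_i\zeta_i\chi_{H_i}$ vanishes in $\Omega_D$ and satisfies $\hd(J_\psi)\le C\eta$. Let $\phi$ and $\omega$ be given by Lemma~\ref{lem:sobolev}. Then $\hd(\partial^*\omega)+|\omega|\le C\eta$, and
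\[
\Big(\phi+\sum_i\theta_i\zeta_i\chi_{H_i}\Big)\chi_{\R^d\sm\omega}=w'\chi_{\R^d\sm\omega}\qquad\text{a.e.\ in }\Omega .
\]
As $\eta\to0$, these functions converge to $w$ in measure, and their symmetrized gradients converge to $\E w$ in $L^2(\Omega)$. For fixed $\eta$, we approximate $\phi$ in $H^1$ by functions in $C_c^\infty(\R^d\sm\overline{\Omega_D};\R^d)$, and $\omega$ in measure and in perimeter by smooth bounded open sets \cite[Theorem~3.42]{AFP}. A diagonal argument completes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\delta/\e\to\ell\in[0,+\infty]$ and $\mathcal G_\ell(u)<+\infty$. Then there are pairs $(u_\e,v_\e)\to(u,1)$ in measure such that $\limsup_{\e\to0}E_\e(u_\e,v_\e)\le\mathcal G_\ell(u)$.
\end{prop}

\begin{proof}
The $\Gamma$-upper limit is lower semicontinuous with respect to convergence in measure. For $\ell<+\infty$, by Proposition~\ref{prop:density} it is enough to consider $u=u_0+w$ with $w$ simple, and to bound the $\Gamma$-upper limit at $(u,1)$ by
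\begin{equation}\label{goal}
\int_\Omega W(\E u)\dd x+\mathcal S_\ell(w)+C\hd(\partial\omega),
\end{equation}
with $C$ independent of $w$. For $\ell=+\infty$ we have $u\in H^1(\Omega;\R^d)$, and by density it is enough to consider $w=\phi$. In that case we take $v_\e=1$, and only Step~2 is needed.

\smallskip
\noindent\textbf{Step 1: the phase field.} As in \cite{AFG,CSS}, we average over translations of the lattice. For a Borel function $V\colon\R^d\to[0,1]$,
\begin{equation}\label{average}
\int_{[0,1)^d}G_\e\big(V(\cdot+\delta z)\big)\dd z\le\widetilde G_\e(V):=\frac12\int_{\R^d}\Big(\frac{(1-V)^2}\e+\frac\e{\delta^2}\sum_k\big(V(x+\delta e_k)-V(x)\big)^2\Big)\dd x .
\end{equation}
If $V$ is Lipschitz, Jensen's inequality gives $\widetilde G_\e(V)\le\frac12\int_{\R^d}(\e^{-1}(1-V)^2+\e|\nabla V|^2)\dd x$.

Let $K$ be a compact neighborhood of the support of $\phi+\sum_i\theta_i\zeta_i\chi_{H_i}$, disjoint from $\overline{\Omega_D}$. Put $\Sigma_0:=K\cap\partial\omega$ and
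\[
V_0:=\min\big\{1,(\dist(\cdot,\Sigma_0)-R\delta)^+/\e\big\}.
\]
Since $\partial\omega$ is smooth and $\delta/\e$ is bounded, $\limsup_\e\widetilde G_\e(V_0)\le C\hd(\partial\omega)$.

Fix $\eta\in(0,1)$ and $1\le i\le m$. We construct $V_i$, equal to $1$ outside an $O(\e)$-neighborhood of $\Sigma_i$, such that
\begin{equation}\label{disc}
\limsup_{\e\to0}\widetilde G_\e(V_i)\le(1-\eta)^{-2}\varphi_\ell(\zeta_i,\nu_i)\hd(\Sigma_i).
\end{equation}
If $\ell=0$, we take $f(t):=\min\{1,(e^{-t}-\eta)^+/(1-\eta)\}$ and $V_i:=1-f((\dist(\cdot,\Sigma_i)-R\delta)/\e)$. Then \eqref{disc} holds because $\int_0^\infty(f^2+(f')^2)\dd t\le(1-\eta)^{-2}$.

If $0<\ell<+\infty$, let $f_0$ be the minimizer for $\gamma_\ell(\nu_i)$ given by Lemma~\ref{lem:profile}, and put $f:=(f_0-\eta)^+/(1-\eta)$. This function equals $1$ on $(-\infty,0]$, vanishes for large $t$, and satisfies $I_\ell(f,\nu_i)\le(1-\eta)^{-2}\gamma_\ell(\nu_i)$. With $h_i:=h(\zeta_i,\nu_i)$ and $\Phi(t):=f(|t|-h_i)$, we set
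\[
V_i:=1-\Phi\big(\dist(\cdot,\partial H_i)/\delta\big)\ \text{ in }B_i,\qquad V_i:=1\ \text{ outside }B_i .
\]
The points within $O(\delta)$ of both $\partial B_i$ and $\partial H_i$ have measure $O(\delta^2)$, so they contribute $O(\delta)$ to $\widetilde G_\e(V_i)$. Hence
\[
\lim_{\e\to0}\widetilde G_\e(V_i)=\hd(\Sigma_i)\Big(\frac\ell2\int_\R\Phi^2\dd t+\frac1{2\ell}\sum_k\int_\R\big(\Phi(t+\nu_i\cdot e_k)-\Phi(t)\big)^2\dd t\Big).
\]
We have $\int_\R\Phi^2\dd t=2h_i+2\int_0^\infty f^2\dd t$. Also, $\Phi(t)=f(t-h_i)+f(-t-h_i)-1$ is the sum of a nonincreasing and a nondecreasing function. So the square of an increment of $\Phi$ is at most the sum of the squares of the increments of these two functions. The bracket is therefore at most $\ell h_i+I_\ell(f,\nu_i)$, which proves \eqref{disc}.

Let $V:=\min_{0\le i\le m}V_i$, so that $\widetilde G_\e(V)\le\sum_i\widetilde G_\e(V_i)$. By \eqref{average} we can choose $z_\e\in[0,1)^d$ such that $v_\e(\alpha):=V(\alpha+\delta z_\e)$ satisfies
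\begin{equation}\label{surface}
\limsup_{\e\to0}G_\e(v_\e)\le(1-\eta)^{-2}\mathcal S_\ell(w)+C\hd(\partial\omega).
\end{equation}

\noindent\textbf{Step 2: the displacement.} Put $w_\e(\alpha):=w(\alpha+\delta z_\e)$ and $u_\e:=u_0^\delta+w_\e$, with $z_\e=0$ if $\ell=+\infty$. Then $(u_\e,v_\e)\to(u,1)$ in measure. The support of $w$ and the sets $\Sigma_0,\dots,\Sigma_m$ are compact and disjoint from $\overline{\Omega_D}$. So the Dirichlet conditions hold for small $\e$.

We claim that $v_\e\D_\delta w_\e$ is uniformly bounded. Let $v_\e(\alpha)\ne0$ and $\xi\in S$, and write $x:=\alpha+\delta z_\e$, $y:=x+\delta\xi$. The segment $[x,y]$ does not meet $\Sigma_0$. If it meets $\partial\omega$, it does so outside $K$, and then $w(x)=w(y)=0$ for small $\e$. Otherwise $\chi_\omega$ is constant on it, and it suffices to bound the elongation due to each term $\theta_i\zeta_i\chi_{H_i}$.

This is clear unless $\chi_{H_i}(x)\ne\chi_{H_i}(y)$ and $\theta_i$ is nonzero at $x$ or $y$. In that case $[x,y]\subset B_i$ for small $\e$, and $\dist(x,\partial H_i)\le\delta|\xi\cdot\nu_i|$. For $\ell=0$ this contradicts $V_i(x)\ne0$. For $\ell>0$, the condition $V_i(x)\ne0$ forces $|\xi\cdot\nu_i|>h_i$. Then $\xi\cdot\zeta_i=0$ by the definition of $h$, and the term produces no elongation. This proves the claim.

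Outside $\partial\omega\cup\bigcup_i\partial H_i$ we have $v_\e\to1$ and $\D^\xi_\delta w_\e\to\E w\,\xi\cdot\xi/|\xi|^2$ pointwise. Moreover, $\D^\xi_\delta u_0^\delta$ is a local average of $\E u_0\,\xi\cdot\xi/|\xi|^2$, and converges to it in $L^2(\R^d)$. By dominated convergence, $v_\e\D^\xi_\delta u_\e\to\E u\,\xi\cdot\xi/|\xi|^2$ in $L^2(\R^d)$. Therefore
\[
\limsup_{\e\to0}F_\e(u_\e,v_\e)\le\lim_{\e\to0}\sum_{\alpha\in\Omega_\delta}\delta^dv_\e(\alpha)^2Q\big(\D_\delta u_\e(\alpha)\big)=\int_\Omega W(\E u)\dd x .
\]
Adding \eqref{surface} and letting $\eta\to0$, we obtain the bound \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u_\e,v_\e)$ have bounded energy. The bound on $G_\e$ gives $v_\e\to1$ in measure. We pass to a subsequence realizing the lower limit of the energies, and truncate $v_\e$ to $[0,1]$. Propositions~\ref{prop:comp} and \ref{prop:lower} then give (ii). If $u_\e$ converges in measure, then $a_\e=0$, and we obtain the $\Gamma$-liminf inequality. Together with Proposition~\ref{prop:upper}, this proves (i).

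Finally, Proposition~\ref{prop:upper} gives $\limsup_\e\inf E_\e\le\inf\mathcal G_\ell\le\mathcal G_\ell(u_0)<+\infty$. If $E_\e(u_\e,v_\e)-\inf E_\e\to0$, then (ii) provides $u$ with $\mathcal G_\ell(u)\le\liminf_\e\inf E_\e$. So $u$ is a minimizer and $\inf E_\e\to\mathcal G_\ell(u)$, which is (iii).
\end{proof}

\end{document}
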